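\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Inheritance of oscillation in reaction networks without slow manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banaji proved that four ways of enlarging a chemical reaction network (CRN)
preserve nondegenerate and linearly stable oscillation, and deduced that a fully
open CRN inherits such oscillation from its fully open induced subnetworks. The
original argument rests on Fenichel's geometric singular perturbation theory. We
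derive all of these results from one lemma with a short elementary proof:
Brouwer's theorem supplies a periodic orbit, and a scalar linear estimate locates
its multipliers. No slow manifold or Poincar\'e map is constructed. The kinetics
is as general as in the original theorems, and need only be $C^1$ where $C^2$ was
assumed. For mass action kinetics we also show that a change of units removes the
singular perturbation altogether.
\end{abstract}

\end{frontmatter}

\section{Introduction and context}

Oscillation is hard to detect in a large chemical reaction network (CRN), so it
is useful to know when it can be inferred from a smaller network inside the large
one. Results of this kind are called inheritance results. Following work on
multistationarity \cite{JS,BP}, Banaji \cite{Ban} proved four inheritance
theorems for periodic orbits. They allow the addition of a dependent reaction, of
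inflows and outflows for all species, of a species which is neither produced nor
consumed, and of an arbitrary species together with its inflow and outflow. Their
most easily stated consequence is the following.

\begin{prop}[Banaji]
\label{propMA}
Let $\cR$ be an induced subnetwork of $\cR'$, where both CRNs are fully open and
have mass action kinetics. If $\cR$ admits a nondegenerate (resp., linearly
stable) positive periodic orbit, then $\cR'$ admits one too.
\end{prop}

The purpose of this paper is to give a simpler proof of the four theorems, which
keep their original numbers here, and of their corollary for fully open CRNs with
general kinetics (Proposition~\ref{propopen}).

The difficulty lies in Theorem~\ref{thm4}, where a fast inflow and outflow hold a
new species near a constant concentration. In \cite{Ban} the resulting system is
handled by Theorems~13.1 and~13.2 of Fenichel \cite{Fen}. Behind these stand the
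construction of an invariant slow manifold, the proof that it depends
differentiably on the small parameter, the continuation of the orbit within that
manifold, and an analysis of the transverse direction. Later work relies on the
same theory. The summary of inheritance results in \cite{Split} refers to
\cite{Ban} for this enlargement and classifies it as a singular perturbation
problem even for mass action kinetics, and Fenichel's theory is also a main tool
in the extensions to further enlargements \cite{Rev,Split} and to bifurcations
\cite{Bif}.

Our simplification comes from separating existence from stability. For existence,
we confine the new concentrations to a small box which they cannot leave. The old
species then feel only a small forcing, and Brouwer's theorem closes up an orbit
without any estimate on derivatives of the perturbed flow. For stability, only
the variational equation along this one orbit has to be examined, and there the
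large term is a pure damping. These steps make up Lemma~\ref{lem}, which covers
the regular and singular perturbations of \cite{Ban} together. Each inheritance
theorem then takes a few lines. Section~\ref{secMA} gives a second route for mass
action kinetics, needing only the textbook persistence of hyperbolic periodic
orbits under regular perturbations.

Several ingredients are due to others. The choices of reaction rates in
Section~\ref{secmain}, and the short additional arguments for
Theorems~\ref{thm2} and~\ref{thm3}, are those of \cite{Ban}. For sufficiently
smooth equations the conclusion of Lemma~\ref{lem} is classical: periodic
solutions of singularly perturbed systems were studied before Fenichel by
Friedrichs and Wasow \cite{FW}, Flatto and Levinson \cite{FL}, and Anosov
\cite{Ano}. In our proof, Step~1 is an easy case of Tikhonov's theorem
\cite{Tik}, and taking the period and a point of a transversal as unknowns is
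Poincar\'e's device. Topological existence arguments have been used for other
singularly perturbed systems, for example in \cite{KMN}. The scaling in
Section~\ref{secMA} is borrowed from Banaji, Boros and Hofbauer \cite{BBH}, who
used it for a different enlargement. No result of these papers is assumed below.

\subsection{Notation and standard facts}

The positive orthant of $\R^n$ is $\R^n_{\gg 0}$, and $\one$ is a vector of ones.
We write $x^a=\prod_i x_i^{a_i}$. Vectors carry the Euclidean norm and matrices
the operator norm. Eigenvalues are counted with algebraic multiplicity.

We use the basic existence and dependence theorems for ODEs, the inverse function
theorem, the continuity of eigenvalues, and the following two facts.
\emph{Brouwer's theorem:} a continuous map of a nonempty compact convex subset of
$\R^n$ into itself has a fixed point. \emph{Gronwall's inequality:} if $V(t,z)$
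is continuous and $L$-Lipschitz in $z$, $\dot z=V(t,z)+\rho(t)$,
$\dot{\bar z}=V(t,\bar z)$ and $z(0)=\bar z(0)$, then
\begin{equation}
\label{gronwall}
|z(t)-\bar z(t)|\le e^{Lt}\int_0^t|\rho(s)|\,\mathrm{d}s\qquad(t\ge0).
\end{equation}

\section{Periodic orbits}

Let $\theta$ be a nonconstant $T$-periodic solution of a $C^1$ system
$\dot z=H(z)$ on an open subset of $\R^r$, with flow $\phi_t$. Its
\emph{monodromy matrix} $M=D\phi_T(\theta(0))$ sends $\zeta(0)$ to $\zeta(T)$ for
each solution of the variational equation $\dot\zeta=DH(\theta(t))\zeta$. The
eigenvalues of $M$ are the \emph{multipliers}. One of them is $1$, because
$M\dot\theta(0)=\dot\theta(0)$. The orbit is \emph{hyperbolic} (resp.,
\emph{linearly stable}) when $r-1$ multipliers lie off (resp., inside) the unit
circle. In either case the eigenvalue $1$ is algebraically simple. It does not
matter whether $T$ is the least period, since replacing $T$ by $jT$ replaces $M$
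by $M^j$.

\begin{lemma}[Persistence]
\label{lem}
Let $W\subseteq\R^r$ be open, let $k\ge0$, and consider on
$W\times\R^k_{\gg0}$ the system
\begin{equation}
\label{sys}
\dot z=F(z,y,\epsilon),\qquad
\dot y=G(z,y,\epsilon)+\epsilon^{-1}\bigl(\one-f(y)\bigr).
\end{equation}
Here $F$ and $G$ are $C^1$ on $W\times\R^k_{\gg0}\times\R$, and
$f(y)=(f_1(y_1),\dots,f_k(y_k))$ is $C^1$ with $f_i(1)=1$ and $f_i'(1)>0$. If
$\dot z=H(z):=F(z,\one,0)$ has a hyperbolic (resp., linearly stable) periodic
orbit $\cO$, then so does \eqref{sys} for all sufficiently small $\epsilon>0$.
\end{lemma}

When $k=0$ there is no variable $y$, and \eqref{sys} is a regular perturbation.

\begin{proof}
Let $\theta$, $T$ and $M$ belong to $\cO$ as above. The orbits we construct will
converge to $\cO\times\{\one\}$, so we may alter the equations outside a
neighbourhood of this set. Multiply $F$ and $G$ by a smooth compactly supported
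cutoff in $(z,y)$, and continue each $f_i$ along its tangent lines outside a small
interval about $1$. Then \eqref{sys} is $C^1$ and globally Lipschitz on
$\R^{r+k}$, and there are $c,L>0$ such that $f_i'\ge c$ on $\R$, while $(F,G)$
and its derivative have norm at most $L$ on $\R^{r+k}\times[0,1]$. Let
$0<\epsilon\le1$, and let $\phi_t$ be the flow of $H$.

\smallskip
\emph{Step 1: trapping $y$.} Consider the box
\[
J=\{y\in\R^k\colon |y_i-1|\le 2L\epsilon/c\ \text{ for all } i\}.
\]
Whenever $y_i=1\pm2L\epsilon/c$ we have $\pm\dot y_i\le L-2L<0$. So a solution
with $y(0)\in J$ has $y(t)\in J$ for all $t\ge0$. Along it,
$|\dot z-H(z)|\le L(|y-\one|+\epsilon)=O(\epsilon)$. By \eqref{gronwall} there is
$C>0$, independent of $\epsilon$ and of the solution, such that
\begin{equation}
\label{close}
|z(t)-\phi_t(z(0))|\le C\epsilon\qquad(0\le t\le 2T).
\end{equation}

\smallskip
\emph{Step 2: closing up an orbit.} Let $\Sigma$ be the hyperplane through
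$\theta(0)$ orthogonal to $a:=\dot\theta(0)$. The map
$(\tau,p)\mapsto\phi_\tau(p)-p$ from $\R\times\Sigma$ to $\R^r$ vanishes at
$(T,\theta(0))$, where its derivative is
\[
(\sigma,\zeta)\mapsto\sigma a+(M-I)\zeta\qquad(\sigma\in\R,\ \zeta\perp a).
\]
This is invertible. Indeed, if $\sigma a+(M-I)\zeta=0$ then $(M-I)^2\zeta=0$, so
$\zeta\in\R a$ because the eigenvalue $1$ is simple; hence $\zeta=0$ and
$\sigma=0$. The inverse function theorem gives continuous functions
$\tau(e)\in(0,2T)$ and $p(e)\in\Sigma$, defined for $e$ near $0\in\R^r$, with
$\tau(0)=T$, $p(0)=\theta(0)$ and
\begin{equation}
\label{gap}
\phi_{\tau(e)}(p(e))-p(e)=e.
\end{equation}
They do not depend on $\epsilon$, so for small $\epsilon$ they are defined on the
ball $B=\{e\colon|e|\le C\epsilon\}$. Given $(e,q)\in B\times J$, let
$(z(t),y(t))$ be the solution of \eqref{sys} starting at $(p(e),q)$, and set
\[
\Psi(e,q)=\Bigl(\phi_{\tau(e)}(p(e))-z(\tau(e)),\ y(\tau(e))\Bigr).
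\]
By Step~1, the continuous map $\Psi$ sends $B\times J$ into itself, so it has a
fixed point $(e,q)$. There $y(\tau(e))=q$, and comparison with \eqref{gap} gives
$z(\tau(e))=p(e)$. We have found a solution $u_\epsilon=(z_\epsilon,y_\epsilon)$
of period $T_\epsilon:=\tau(e)$. Since $|e|\le C\epsilon$, we have
$T_\epsilon\to T$ and $z_\epsilon(0)\to\theta(0)$ as $\epsilon\to0$. By Step~1,
$u_\epsilon\to(\theta,\one)$ uniformly on $[0,2T]$. In particular, for small
$\epsilon$, $u_\epsilon$ is nonconstant and stays where the equations were not
altered.

\smallskip
\emph{Step 3: the multipliers.} Fix a unit vector $(\zeta_0,\eta_0)$, and let
$\xi=(\zeta,\eta)$ be the solution with this initial value of the variational
equation along $u_\epsilon$, namely
\[
\dot\xi=A(t)\xi-\bigl(0,\lambda_1(t)\eta_1,\dots,\lambda_k(t)\eta_k\bigr).
\]
Here $A(t)=D_{(z,y)}(F,G)(u_\epsilon(t),\epsilon)$ has norm at most $L$, and
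$\lambda_i(t)=f_i'(y_{\epsilon,i}(t))/\epsilon\ge c/\epsilon$. As the $\lambda_i$
are positive, $\frac{\mathrm{d}}{\mathrm{d}t}|\xi|^2\le2L|\xi|^2$, and so
$|\xi|\le K:=e^{2LT}$ on $[0,2T]$. Therefore
$|\dot\eta_i+\lambda_i\eta_i|\le LK$, and an integrating factor gives
\[
|\eta_i(t)|\le e^{-ct/\epsilon}+LK\epsilon/c\qquad(0\le t\le2T).
\]
Thus $\eta(T_\epsilon)\to0$ and $\int_0^{2T}|\eta|\to0$. Next,
$\dot\zeta=DH(\theta(t))\zeta+\rho(t)$, where
\[
\rho=\bigl[D_zF(u_\epsilon,\epsilon)-DH(\theta)\bigr]\zeta
      +D_yF(u_\epsilon,\epsilon)\,\eta .
\]
The bracket tends to zero uniformly on $[0,2T]$, so $\int_0^{2T}|\rho|\to0$.
Hence $\zeta(T_\epsilon)\to M\zeta_0$, by \eqref{gronwall} and $T_\epsilon\to T$.
As $(\zeta_0,\eta_0)$ was arbitrary, the monodromy matrix of $u_\epsilon$
converges to
\[
\begin{pmatrix}M&0\\0&0\end{pmatrix}.
\]
This matrix has $r+k-1$ eigenvalues off (resp., inside) the unit circle, and
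therefore so does every sufficiently close matrix.
\end{proof}

\section{Background on CRNs}

We recall what is needed of the setting of \cite{Ban}. A CRN $\cR$ consists of
species $X_1,\dots,X_n$ and finitely many irreversible reactions
$a\cdot X\to a'\cdot X$, where $a\ne a'$ are nonnegative integer vectors. The
\emph{reaction vectors} $a'-a$ form the columns of a matrix $\Gamma$, whose image
$S$ is the \emph{stoichiometric subspace}. The reactions $0\to X_i$ and
$X_i\to0$ are the \emph{flow reactions} of $X_i$, and $\cR$ is \emph{fully open}
when it contains both for every $i$.

Given a vector $v(x)$ of reaction rates, the concentrations obey
\begin{equation}
\label{crn}
\dot x=\Gamma v(x),\qquad x\in\R^n_{\gg0}.
\end{equation}
This vector field is tangent to each \emph{positive stoichiometry class}
$(x_0+S)\cap\R^n_{\gg0}$. We use affine coordinates to regard such a class as an
open subset of $\R^r$, where $r=\dim S$. Changing these coordinates merely
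conjugates monodromy matrices.

\begin{defn}[NPPO, SPPO]
A periodic orbit of \eqref{crn} is a nondegenerate positive periodic orbit, or
\emph{NPPO}, if it is hyperbolic for the restriction of \eqref{crn} to its
positive stoichiometry class. It is an \emph{SPPO} if it is linearly stable for
this restriction.
\end{defn}

\subsection{Kinetics}

A \emph{kinetics} $\cK$ for $\cR$ is a nonempty set of allowed rate functions
$v$. It is $C^1$ if its members are. The pair $(\cR,\cK)$ \emph{admits} an NPPO
(resp., SPPO) if \eqref{crn} has one for some $v\in\cK$. The kinetics of a
reaction is \emph{scaling invariant} if positive multiples of its allowed rates
are allowed. A rate for $a\cdot X\to a'\cdot X$ belongs to \emph{positive general
kinetics} if it is positive and $C^1$ on $\R^n_{\gg0}$, and its partial
derivative in $x_i$ is positive when $a_i>0$ and zero when $a_i=0$. The
\emph{mass action} rates $\kappa x^a$, $\kappa>0$, form a scaling invariant
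subset of positive general kinetics.

\begin{remark}[Fast flows]
\label{remflow}
Suppose that the kinetics of each of $0\to Y$ and $Y\to0$ is a scaling invariant
subset of positive general kinetics. A rate for the first is a positive constant.
A rate for the second is a positive function of the concentration $y$ alone, with
positive derivative. After scaling, the rates $1/\epsilon$ and $f(y)/\epsilon$
are therefore allowed for all $\epsilon>0$, where $f$ is a fixed $C^1$ function
with $f(1)=1$ and $f'>0$.
\end{remark}

\subsection{Subnetworks and extensions}

$\cR$ is an \emph{induced subnetwork} of $\cR'$ if it arises from $\cR'$ by
deleting some reactions, and deleting some species wherever they occur. We call
the deleted reactions and species \emph{new} and the others \emph{old}. The new
species are $Y_1,\dots,Y_k$, with concentration vector $y$; possibly $k=0$.

\begin{defn}[Extension]
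\label{defext}
Let $\cR$ be an induced subnetwork of $\cR'$ and let $\cK$ be a $C^1$ kinetics
for $\cR$. Then $(\cR',\cK')$ \emph{extends} $(\cR,\cK)$ if, for each $v\in\cK$,
$\cK'$ allows the old reactions a $C^1$ vector of rates $w(x,y)$ with
$w(x,\one)=v(x)$.
\end{defn}

The reaction-extensions, species-extensions and species-reaction-extensions of
\cite{Ban} all satisfy this definition. As in \cite{Ban}, the rate of each new
reaction may be chosen independently of the other rates. If both CRNs have mass
action kinetics, the definition holds with $w_j(x,y)=v_j(x)y^{b_j}$, where $b_j$
lists the coefficients of the new species on the left of the $j$th old reaction.

\section{The inheritance of NPPOs and SPPOs}
\label{secmain}

The following hypothesis is in force throughout this section.
\begin{quote}
$(\cR,\cK)$ is a CRN with $C^1$ kinetics which admits an NPPO (resp., SPPO), and
$(\cR',\cK')$ extends $(\cR,\cK)$.
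\end{quote}
Fix $v\in\cK$ giving such an orbit $\cO$, a point $x_0\in\cO$, and $w$ as in
Definition~\ref{defext}. Let $\Gamma$ and $S$ refer to $\cR$, and put
$W=(x_0+S)\cap\R^n_{\gg0}$. In each application of Lemma~\ref{lem} in this
section, $H$ is the restriction of $\Gamma v$ to $W$.

\begin{thm}[A dependent reaction]
\label{thm1}
Suppose that $\cR'$ is $\cR$ together with one new reaction, whose reaction
vector lies in $S$ and whose kinetics is $C^1$ and scaling invariant. Then
$(\cR',\cK')$ admits an NPPO (resp., SPPO).
\end{thm}

\begin{proof}
Let $\alpha\in S$ be the new reaction vector and $g$ an allowed rate. The
stoichiometric subspace is still $S$, and the rate $\epsilon g$ gives
$\dot x=\Gamma v(x)+\epsilon g(x)\alpha$. Apply Lemma~\ref{lem} on $W$ with
$k=0$.
\end{proof}

\begin{thm}[Flows for all species]
\label{thm2}
Suppose that $\cR$ has no flow reactions, and that $\cR'$ is $\cR$ together with
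$0\rightleftharpoons X_i$ for $i=1,\dots,n$, these reactions being allowed all
mass action rates. Then $(\cR',\cK')$ admits an NPPO (resp., SPPO).
\end{thm}

\begin{proof}
Choose the new rate constants so that $\dot x=\Gamma v(x)+\epsilon(x_0-x)$. This
vector field is tangent to $W$. For small $\epsilon>0$, Lemma~\ref{lem} with
$k=0$ gives an orbit of some period $T_\epsilon$ which is hyperbolic (resp.,
linearly stable) within $W$. Its variational equation in $\R^n$,
$\dot\xi=\Gamma Dv(x(t))\xi-\epsilon\xi$, preserves $S$ and induces
$\dot\xi=-\epsilon\xi$ on $\R^n/S$. So the other $n-r$ multipliers all equal
$e^{-\epsilon T_\epsilon}\in(0,1)$.
\end{proof}

\begin{remark}[Flows already present]
With mass action kinetics, $\cR$ may contain some flow reactions: the
corresponding terms of $\epsilon(x_0-x)$ are absorbed into their rate constants.
\end{remark}

\begin{thm}[A trivial species]
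\label{thm3}
Suppose that $\cR'$ is obtained by inserting a new species $Y$ into reactions of
$\cR$, with equal coefficients on the two sides of each reaction. Then
$(\cR',\cK')$ admits an NPPO (resp., SPPO).
\end{thm}

\begin{proof}
The set $W\times\{1\}$ is a positive stoichiometry class of $\cR'$, and on it the
equations read $\dot x=\Gamma w(x,1)=\Gamma v(x)$.
\end{proof}

\begin{thm}[A new species with its flows]
\label{thm4}
Suppose that $\cR'$ is obtained by inserting a new species $Y$ into the reactions
of $\cR$ in any way, and adding $0\to Y$ and $Y\to0$, the kinetics of each being
a scaling invariant subset of positive general kinetics. Then $(\cR',\cK')$
admits an NPPO (resp., SPPO).
\end{thm}

\begin{proof}
The stoichiometric subspace of $\cR'$ is $S\times\R$, so $W\times\R_{>0}$ is a
positive stoichiometry class. Let the row vector $s$ record the net production of
$Y$ in the old reactions. With the flow rates of Remark~\ref{remflow},
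\[
\dot x=\Gamma w(x,y),\qquad \dot y=s\,w(x,y)+\epsilon^{-1}(1-f(y)).
\]
Since $w(x,1)=v(x)$, Lemma~\ref{lem} applies on this class with $k=1$.
\end{proof}

For fully open CRNs, all new species and reactions can be added at once.

\begin{prop}[Fully open CRNs]
\label{propopen}
Suppose that $\cR$ and $\cR'$ are fully open, and that the kinetics of each new
reaction is a scaling invariant subset of positive general kinetics. Then
$(\cR',\cK')$ admits an NPPO (resp., SPPO).
\end{prop}

\begin{proof}
Here $W=\R^n_{\gg0}$, and the only positive stoichiometry class of $\cR'$ is
$W\times\R^k_{\gg0}$. The reactions $0\rightleftharpoons Y_i$ are new, because
every old reaction changes some old species. Give them rates $1/\epsilon$ and
$f_i(y_i)/\epsilon$ as in Remark~\ref{remflow}. Give the old reactions the rates
$w$, and every remaining reaction $\epsilon$ times a fixed allowed rate. The
resulting system has the form \eqref{sys} with $F(x,\one,0)=\Gamma v(x)$, and
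Lemma~\ref{lem} applies.
\end{proof}

Proposition~\ref{propMA} is the case where both CRNs have mass action kinetics.

\begin{remark}[Smoothness]
In \cite{Ban}, Theorem~\ref{thm4} and Proposition~\ref{propopen} assume $C^2$
kinetics, so that the vector fields on the slow manifolds form a $C^1$ family.
With no slow manifold, the second derivative is not needed.
\end{remark}

\section{Mass action CRNs without a fast variable}
\label{secMA}

The proofs are now complete, but for mass action kinetics there is a further
shortcut. Instead of replenishing a new species quickly, we can make it so
abundant that the old reactions barely change its relative concentration. This
idea was used in \cite{BBH} for a new species which leaves $\dim S$ unchanged. It
works equally well for species which come with their own flows.

\begin{proof}[Second proof of Proposition~\ref{propMA}, and of
Theorem~\ref{thm4} for mass action]
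Keep the notation of Section~\ref{secmain}, with $w_j(x,y)=v_j(x)y^{b_j}$, and
put $\hat y=\epsilon y$. Give the old reactions the rates $w(x,\hat y)$, give
$0\to Y_i$ and $Y_i\to0$ the rates $1/\epsilon$ and $y_i$, and give any other new
reaction, with left hand side $a\cdot X+b\cdot Y$, the rate
$\epsilon x^a\hat y^b$. For each $\epsilon>0$ these are mass action rates in
$(x,y)$. On $W\times\R^k_{\gg0}$ the equations become
\[
\dot x=\Gamma w(x,\hat y)+\epsilon P(x,\hat y),\qquad
\dot{\hat y}=\one-\hat y+\epsilon Q(x,\hat y,\epsilon),
\]
with $P$ and $Q$ polynomial. At $\epsilon=0$ they have the periodic orbit
$\cO\times\{\one\}$. If $\cO$ has period $T$ and monodromy matrix $M$ within $W$,
then this orbit has monodromy matrix
\[
\begin{pmatrix}M&*\\0&e^{-T}I\end{pmatrix},
\]
so it is hyperbolic (resp., linearly stable). It persists with this property for
small $\epsilon>0$ by the regular case of Lemma~\ref{lem}, with $(x,\hat y)$ in
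the role of $z$.
\end{proof}

This argument needs $w(x,\epsilon y)$ to be an allowed rate function, which
Definition~\ref{defext} does not guarantee. That is why Theorem~\ref{thm4} in its
full generality was proved with fast flows.

\section{Conclusions}

The inheritance theorems of \cite{Ban} follow from a trapping box, Brouwer's
theorem and Gronwall's inequality, and they hold for $C^1$ kinetics. For mass
action CRNs, adding a species with its inflow and outflow is a regular
perturbation once that species is measured in suitable units.

The argument is short because it proves only what inheritance asks for, namely
the existence of one orbit with the right multipliers. It does not describe the
surrounding dynamics, as a slow manifold does. It also uses the fact that each
fast term involves a single new concentration. The enlargements of
\cite{Rev,Split} lead to fast equations of a different form, and are not treated
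here.

\end{document}
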